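\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.09in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{def1}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Hearing a nearly circular ellipse]
{A short proof that one can hear a nearly circular ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hezari and Zelditch that an ellipse of
small eccentricity is determined among all smooth domains by its Dirichlet or
Neumann spectrum. The proof does not use the local Birkhoff conjecture. We show
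that the ellipse is a critical point of an explicit linear combination of five
classical spectral invariants, and we conclude by expanding the second variation
in a Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

Ellipses stand out among billiard tables because of their caustics, and the known
route from the Laplace spectrum to the ellipse goes through these caustics.
Ellipses also have a more elementary description. If the curvature $\kappa$ is
written as a function of the angle of the normal, then $\kappa^{2/3}$ is a constant
plus a second harmonic. We show that near the circle this property can be heard
directly. The result is a new proof of the following theorem of Hezari and
Zelditch \cite{HZ}.

\begin{theo}\label{main}
There is $\ep_0>0$ with the following property. If a bounded smooth domain
$\Omega\subset\R^2$ has the same Dirichlet spectrum, or the same Neumann spectrum,
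as an ellipse of eccentricity less than $\ep_0$, then $\Omega$ is congruent to that
ellipse.
\end{theo}

Nothing is assumed about the convexity, symmetry or topology of $\Omega$. We need
only a weak notion of closeness to the disk, and it will be deduced from the
spectrum.

\begin{def1}
Let $0<\eta\le\frac12$. A bounded smooth domain is \emph{$\eta$-round} if its
boundary is connected and $|\kappa-1|\le\eta$ everywhere on it.
\end{def1}

Such a domain is strictly convex. Let $x(\theta)$ be its boundary point with outer
normal $\nu(\theta)=(\cos\theta,\sin\theta)$, and put
\[
u(\theta)=\kappa(x(\theta))^{2/3}.
\]
Since $x'=u^{-3/2}\nu'$, the function $u$ determines the domain up to translation,
and
\begin{equation}\label{closed}
\int u^{-3/2}e^{\pm i\theta}=0 .
\end{equation}
Here and below, an integral with no measure indicated is taken over
$\R/2\pi\Z$ with respect to $d\theta$. Arclength is denoted by $s$. We work with
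five integrals:
\begin{equation}\label{five}
\begin{gathered}
\ell=\int u^{-3/2},\qquad K=\int u^{3/2},\qquad J_1=\int u^{-1/2},\\
J_2=\int\big(u^{1/2}+2u^{-3/2}u'^2\big),\qquad
J_3=\int\big(u^{3/2}+6u^{-1/2}(u'^2+u''^2)\big).
\end{gathered}
\end{equation}
The perimeter $\ell$ and the integral $K=\int\kappa^2\,ds$ are heat invariants. Up
to constant factors, $J_1,J_2,J_3$ are the first three Marvizi--Melrose invariants
\cite{MM,S}.

An ellipse with semiaxes $\alpha\ge\beta$ and eccentricity $\ep$ has support
function $h=(\alpha^2\cos^2\theta+\beta^2\sin^2\theta)^{1/2}$ and curvature
$h^3/(\alpha\beta)^2$. After a dilation it therefore becomes the ellipse $E_a$ whose
function $u$ is
\begin{equation}\label{v}
v(\theta)=1+a\cos2\theta,\qquad a=\frac{\ep^2}{2-\ep^2}.
\end{equation}
The new ingredient of the proof is the following statement, whose proof uses only
calculus and Parseval's identity.

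\begin{theo}\label{rigid}
There is $\eta_0>0$ such that if $\Omega$ and $E_a$ are $\eta_0$-round and have the
same $\ell,K,J_1,J_2,J_3$, then they are congruent.
\end{theo}

The idea is this. At $v$, the gradient of each of the five integrals is
$v^{-5/2}$ times a polynomial in $v$ of degree at most three. Five such polynomials
are linearly dependent, so the ellipse is a critical point of a combination $\Phi$
of the five integrals. At the circle, the second variation of $\Phi$ acts on
$e^{in\theta}$ by the factor $(n^2-4)(9n^2+29)$, which controls all frequencies
$|n|\ge3$. The frequencies $|n|\le1$ are controlled by the perimeter and by
\eqref{closed}. The phase of the second harmonic is a rotation, and its amplitude is
controlled by $K+\ell$.

\subsection{Comparison with the proof of Hezari and Zelditch}
The argument of \cite{HZ} shows that $\Omega$ is close to a disk in every $C^n$
norm. It then constructs loop functions and a wave trace parametrix for every
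number of reflections $q\ge2$, and uses the gaps in the length spectrum to produce
a caustic of rotation number $1/q$ for every $q\ge3$. The ellipse is finally
identified by the theorem of Avila, De Simoi and Kaloshin \cite{ADK} on the local
Birkhoff conjecture. Koval's local uniqueness theorem for almost every ellipse
\cite{Ko} also rests on a local Birkhoff theorem.

We use no result of these papers. From the literature we take the first few heat
coefficients and the classical facts on nearly glancing orbits listed in Theorems
\ref{lengths} and \ref{wave}, which hold for general convex domains. We also use an
expansion due to Sorrentino \cite{S}, which we rederive at the end. Two preliminary
steps have counterparts in \cite{HZ}. Proposition \ref{round} follows their idea,
based on Melrose's work \cite{Me}, of obtaining near circularity from the heat
trace. Lemma \ref{winding} was proved there by a deformation argument for domains
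$C^6$ close to the disk.

\subsection{Earlier variational approaches}
The plan of hearing a domain as an extremal of spectral invariants is due to
Marvizi and Melrose \cite[\S\S8--9]{MM}. Their extremal domains, obtained from
$\ell,J_1,J_2$, are not identified with ellipses. Watanabe \cite{W} found
spectrally determined ovals by a variational argument with heat invariants. The
closest in spirit to our work is Amiran \cite{A}, who proposed to characterize
certain ellipses as extremals of an invariant built from caustics. Gaps in that
argument are reported in \cite{HZ}. Our functional combines $J_3$ with the heat
invariant $K$, and we have not found the resulting identity (Lemma \ref{critical})
in the literature. For general convex domains, even the full sequence of
Marvizi--Melrose invariants does not determine the shape \cite{BK}.

\subsection{Larger eccentricities}
Lemma \ref{critical} holds for every ellipse. The other steps use closeness to the
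disk, and we make no claim about ellipses of large eccentricity.

\subsection{Plan of the paper}
Section 2 shows that $\Omega$ is round. Sections 3 and 4 show that $J_1,J_2,J_3$
can be heard. Section 5, which is independent of Sections 2--4, proves Theorem
\ref{rigid}. Section 6 combines these results and closes with the derivation of
Sorrentino's expansion. Except in asymptotic expansions attached to a fixed
domain, the constants written as $C$ or implied by $O(\cdot)$ are absolute.

\section{Isospectrality with a nearly circular ellipse implies roundness}

Let $\Omega$ be a bounded smooth plane domain and let $\kappa$ be the signed
curvature of its boundary. As $t\to0^+$,
\begin{equation}\label{heat}
\begin{split}
\Tr e^{-t\Delta}={}&\frac{|\Omega|}{4\pi t}\mp\frac{\ell}{8\sqrt{\pi t}}
+\frac1{12\pi}\int\kappa\,ds+c_1t^{1/2}\int\kappa^2\,ds\\
&+c_2t\int\kappa^3\,ds+t^{3/2}\int(c_3\kappa_s^2+c_4\kappa^4)\,ds+O(t^2).
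\end{split}
\end{equation}
The sign and the constants $c_i$ depend only on the boundary condition, and
$c_1,c_3\neq0$. This is the planar case of \cite[Theorem 2.1 and Lemma 2.3]{BGKV}.
The pair $(256\sqrt\pi\,c_1,\,4096\sqrt\pi\,c_3)$ equals $(1,-1)$ for the Dirichlet
condition and $(5,-19)$ for the Neumann condition.

\begin{prop}\label{round}
Let $\eta>0$ be small. If $a$ is small enough in terms of $\eta$, then every bounded
smooth domain $\Omega$ isospectral to $E_a$ is $\eta$-round, and has the same
$\ell$ and $K$ as $E_a$.
\end{prop}

\begin{proof}
By \eqref{heat}, the two domains have the same $\ell$, $\int\kappa\,ds$ and
$\int\kappa^2\,ds$. So the function $g=\kappa-1$ on $\partial\Omega$ satisfies
$\|g\|_{L^2}=O(a)$, as it does on $\partial E_a$. On each component $\Gamma$ of
$\partial\Omega$ we have $\int_\Gamma\kappa\,ds=\pm2\pi$, and Cauchy--Schwarz gives
$|\Gamma|=\pm2\pi+O(a)$. The sign must be $+$. As $\ell=2\pi+O(a)$, there is only
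one component.

Let $M=\max|g|$. The coefficient of $t^{3/2}$ gives
\[
\|g_s\|_{L^2}^2\le C+C\int g^4\,ds\le C(1+M^2).
\]
Hence $M^2\le\ell^{-1}\|g\|_{L^2}^2+2\|g\|_{L^2}\|g_s\|_{L^2}\le Ca(1+M)$, and so
$M=O(\sqrt a)$.
\end{proof}

\section{Lengths of periodic orbits}

Let $\Omega$ be convex with $\kappa>0$. Consider a periodic billiard orbit with
reflection points $x_j$, $j\in\Z/q\Z$. Let $e_j$ be the unit vector from $x_j$
towards $x_{j+1}$, and let $\delta_j\in(0,\pi)$ be its angle with the positive
tangent at $x_j$. The direction of motion turns by $2\delta_j$ at $x_j$, so
$\sum\delta_j=\pi p$ for an integer $p$, the winding number. Reversing the orbit
replaces $p$ by $q-p$. The orbit has \emph{type $(1,q)$} if $p=1$ for one of its two
orientations, that is, if it is a convex $q$-gon traversed once.

We write $t_q$ and $T_q$ for the least and greatest lengths of orbits of type
$(1,q)$. By Birkhoff's variational principle, $T_q$ is the largest perimeter of an
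inscribed convex $q$-gon. In particular $T_q<\ell$.

\begin{lemm}\label{winding}
If $\eta$ is small and $\Omega$ is $\eta$-round, then every periodic orbit of length
less than $\ell$ has type $(1,q)$ for some $q$.
\end{lemm}

\begin{proof}
We have $x'-\nu'=O(\eta)$. So $\ell=2\pi+O(\eta)$, and after a translation
$x=\nu+O(\eta)$. Let $\nu_j$ be the normal at $x_j$. The law of reflection reads
$e_{j-1}-e_j=2\sin\delta_j\,\nu_j$, so the length of the orbit is
\begin{equation}\label{abel}
L=\sum_j e_j\cdot(x_{j+1}-x_j)=2\sum_j(x_j\cdot\nu_j)\sin\delta_j
\ge(2-C\eta)\sum_j\sin\delta_j .
\end{equation}
Since $\det(x_{j+1}-x_j,e_j)=0$, we also have
\[
\cos\delta_{j+1}-\cos\delta_j=\det(\nu_{j+1}-\nu_j,e_j)=O(\eta).
\]
Orbits with $q\le3$ have type $(1,q)$, so let $q\ge4$. If the numbers $\cos\delta_j$
vanish somewhere or change sign, then four consecutive ones are $O(\eta)$, and
$L\ge8-C\eta>\ell$. Otherwise we may orient the orbit so that all
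$\delta_j<\pi/2$. Then $\sin\delta_j\ge2\delta_j/\pi$ and $L\ge(4-C\eta)p$, which
exceeds $\ell$ unless $p=1$.
\end{proof}

The next two statements hold for any smooth convex domain with $\kappa>0$.

\begin{theo}[Marvizi--Melrose {\cite[\S5]{MM}}]\label{lengths}
As $q\to\infty$, $T_q-t_q=O(q^{-k})$ for every $k$.
\end{theo}

\begin{prop}[Sorrentino \cite{S}]\label{expansion}
As $q\to\infty$,
\begin{equation}\label{Tq}
T_q=\ell-\frac{J_1^3}{24\,q^2}+\frac{J_1^4J_2}{1920\,q^4}
-\frac{J_1^5(14J_2^2-9J_1J_3)}{1612800\,q^6}+O(q^{-8}).
\end{equation}
\end{prop}

\begin{proof}
In terms of Mather's function, $T_q=-q\beta(1/q)$. The expansion of $\beta$ in
\cite[Theorem 1]{S} is \eqref{Tq}, with $J_1$, $9J_2$ and $9J_3$ written as
\begin{gather*}
\int\kappa^{2/3}ds,\qquad
\int\Big(9\kappa^{4/3}+\frac{8\kappa_s^2}{\kappa^{8/3}}\Big)ds,\\
\int\Big(9\kappa^2+\frac{24\kappa_s^2}{\kappa^2}+\frac{24\kappa_{ss}^2}{\kappa^4}
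-\frac{144\kappa_s^2\kappa_{ss}}{\kappa^5}+\frac{176\kappa_s^4}{\kappa^6}\Big)ds .
\end{gather*}
Substitute $ds=u^{-3/2}d\theta$, $\kappa=u^{3/2}$, $\kappa_s=\frac32u^2u'$ and
$\kappa_{ss}=\frac32u^{7/2}u''+3u^{5/2}u'^2$. The first two integrals agree at once
with \eqref{five}. The third integrand becomes
\[
9u^{3/2}+54u^{-1/2}(u'^2+u''^2)-90\,(u^{-3/2}u'^3)',
\]
whose integral is $9J_3$.
\end{proof}

A proof of \eqref{Tq} that does not rely on \cite{S} is given in Section
\ref{direct}.

\section{Wave trace and the Marvizi--Melrose invariants}

The distribution $W_\Omega(t)=\Tr\cos(t\sqrt\Delta)$ is determined by the spectrum.
We use two classical facts about it.

\begin{theo}\label{wave}
Let $\Omega$ be smooth and convex with $\kappa>0$, with the Dirichlet or the Neumann
boundary condition.
\begin{enumerate}
\item[(a)] \textup{(Andersson--Melrose \cite{AM}; see also \cite{PS})}
Every singularity of $W_\Omega$ in $(0,\ell)$ lies in the closure of the set of
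lengths of periodic orbits.
\item[(b)] \textup{(Marvizi--Melrose \cite[\S\S6--7]{MM})}
If every periodic orbit of length less than $\ell$ has type $(1,q)$ for some $q$,
then $W_\Omega$ is singular at $T_q$ for all sufficiently large $q$.
\end{enumerate}
\end{theo}

We need (b) only for the ellipse. There the orbits of type $(1,q)$ form Poncelet
families, and (b) goes back to Guillemin and Melrose \cite{GM}. See \cite{HZ12} for
a treatment of the ellipse with both boundary conditions.

\begin{prop}\label{heard}
If $\eta$ is small and $\Omega$ and $E_a$ are $\eta$-round and isospectral, then they
have the same $J_1,J_2,J_3$.
\end{prop}

\begin{proof}
The two domains have the same perimeter $\ell$. Since $t_m(\Omega)\to\ell$, the
union of the intervals $[t_m(\Omega),T_m(\Omega)]$ is closed in $(0,\ell)$. By Lemma
\ref{winding} and Theorem \ref{wave}(a), it contains all singularities of
$W_\Omega=W_{E_a}$ in $(0,\ell)$. By Lemma \ref{winding} and Theorem \ref{wave}(b),
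these include $T_q(E_a)$ for all large $q$. So $T_q(E_a)$ lies in the interval with
some index $m=m(q)$. We have $m(q)\to\infty$, because $T_q(E_a)\to\ell$ and each
$T_m(\Omega)$ is less than $\ell$. Theorem \ref{lengths} gives
\begin{equation}\label{match}
T_q(E_a)=T_{m}(\Omega)+O(m^{-8}).
\end{equation}
Subtract both sides from $\ell$ and raise them to the power $-1/2$. By \eqref{Tq},
\[
m(q)=\mu q+O(q^{-1}),\qquad \mu=\big(J_1(\Omega)/J_1(E_a)\big)^{3/2}.
\]
Thus $\mu=\lim\,(m(q+1)-m(q))$ is an integer. Roundness gives $\mu=1+O(\eta)$, so
$\mu=1$ and $m(q)=q$ for large $q$. Now compare the coefficients of $q^{-2}$,
$q^{-4}$ and $q^{-6}$ in \eqref{match}.
\end{proof}

\section{First and second variation at the ellipse: Proof of Theorem \ref{rigid}}

Fix $0\le a<1$ and put $b=1-a^2$. Define
\[
\Phi=\tfrac32J_3-\tfrac{75}2K-8J_2+(304-180b)J_1-80b\,\ell .
\]
By \eqref{five},
\begin{equation}\label{Phi}
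\Phi(u)=\int\big(A(u)u''^2+B(u)u'^2+V(u)\big),
\end{equation}
where
\begin{gather*}
A(u)=9u^{-1/2},\qquad B(u)=9u^{-1/2}-16u^{-3/2},\\
V(u)=-36u^{3/2}-8u^{1/2}+(304-180b)u^{-1/2}-80b\,u^{-3/2}.
\end{gather*}

\begin{lemm}\label{critical}
The function $v=1+a\cos2\theta$ is a critical point of $\Phi$ among all positive
smooth periodic functions.
\end{lemm}

\begin{proof}
The Euler--Lagrange equation is
\begin{equation}\label{EL}
2\big(A(v)v''\big)''+A'(v)v''^2-B'(v)v'^2-2B(v)v''=-V'(v).
\end{equation}
We have $v''=4-4v$ and $v'^2=-4v^2+8v-4b$. In particular
$A(v)v''=36(v^{-1/2}-v^{1/2})$. After multiplication by $v^{5/2}$, the four terms on
the left of \eqref{EL} become
\[
(54+18v)v'^2-(36v+36v^2)v'',\quad (18v^2-18v)v'',\quad
(\tfrac92v-24)v'^2,\quad (32v-18v^2)v''.
\]
Their sum is
\[
(30+\tfrac{45}2v)v'^2-(22v+36v^2)v''=54v^3+4v^2+(152-90b)v-120b,
\]
and this equals $-v^{5/2}V'(v)$.
\end{proof}

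\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\Omega$ and $E_a$ be $\eta$-round and have the same five integrals. Then
$u-1$, $v-1$, $v'$, $v''$ and $b-1$ are all $O(\eta)$. Rotate $\Omega$ so that the
second harmonic of $u$ is $\tilde a\cos2\theta$ with $\tilde a\ge0$. Write
\[
w=u-v=\sum_{n\in\Z}w_ne^{in\theta}=(\tilde a-a)\cos2\theta+r,
\qquad N^2=\|w\|_{H^2}^2=\int(w^2+w'^2+w''^2).
\]
Thus $r$ has no second harmonic. We show that $N=O(\sqrt\eta\,N)$.

\smallskip
\emph{Frequencies $|n|\le1$.} Equality of the perimeters and \eqref{closed} give
$\int(u^{-3/2}-v^{-3/2})e^{-in\theta}=0$ for $|n|\le1$. Since
$u^{-3/2}-v^{-3/2}=(-\frac32+O(\eta))w$, it follows that
\begin{equation}\label{low}
w_n=O(\eta N),\qquad |n|\le1 .
\end{equation}

\smallskip
\emph{Frequencies $|n|\ge3$.} We expand $\Phi(u)-\Phi(v)=0$ in $w$. By Lemma
\ref{critical}, the linear terms integrate to zero. After they are removed, the
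first summand of \eqref{Phi} contributes
\begin{multline*}
A(u)w''^2+2\big(A(u)-A(v)\big)v''w''+\big(A(u)-A(v)-A'(v)w\big)v''^2\\
=9w''^2+O(\eta)(w^2+w''^2).
\end{multline*}
In the same way, the second summand contributes $-7w'^2+O(\eta)(w^2+w'^2)$. When
$b=1$ we have $V''(1)=-27+2+93-300=-232$, so the third contributes
$(-116+O(\eta))w^2$. Therefore
\[
2\pi\sum_n(n^2-4)(9n^2+29)|w_n|^2=\int(9w''^2-7w'^2-116w^2)=O(\eta N^2).
\]
The terms with $|n|=2$ vanish, and those with $|n|\le1$ are bounded by \eqref{low}.
For $|n|\ge3$ the multiplier is at least $1+n^2+n^4$. Using \eqref{low} once more,
we obtain
\begin{equation}\label{high}
\|r\|_{H^2}=O(\sqrt\eta\,N).
\end{equation}

\smallskip
\emph{Frequencies $|n|=2$.} The function
$F(z)=z^{3/2}+z^{-3/2}-\frac94(z-1)^2$ satisfies $F'(z)=O((z-1)^2)$ near $z=1$. Hence
\[
|F(u)-F(v)|\le C\eta\,\big(|u-1|+|v-1|\big)|w| .
\]
Integrate, and use that $K+\ell=\int(u^{3/2}+u^{-3/2})$ is the same for $u$ and $v$.
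With $\|\cdot\|$ denoting the $L^2$ norm, this gives
\[
\big|\,\|u-1\|^2-\|v-1\|^2\big|\le C\eta\,\big(\|u-1\|+\|v-1\|\big)N,
\]
and so $\|u-1\|-\|v-1\|=O(\eta N)$. Now $v-1=a\cos2\theta$ and
$u-1=\tilde a\cos2\theta+r$, with $a,\tilde a\ge0$. Therefore
\[
\sqrt\pi\,|\tilde a-a|\le\|r\|+C\eta N=O(\sqrt\eta\,N).
\]

Together with \eqref{high}, this yields $N\le C\sqrt\eta\,N$. If $\eta$ is small,
then $N=0$. So $u=v$, and the rotated domain is a translate of $E_a$.
\end{proof}

\section{Proof of the main theorem}

Fix $\eta\le\eta_0$ small enough for Proposition \ref{heard}. Let $\Omega$ be
isospectral to an ellipse of eccentricity $\ep$. After dilating both domains by the
same factor, we may assume that the ellipse is $E_a$, with $a$ as in \eqref{v}. If
$\ep$ is small enough, Proposition \ref{round} shows that $\Omega$ and $E_a$ are
$\eta$-round and have the same $\ell$ and $K$. By Proposition \ref{heard} they have
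the same $J_1,J_2,J_3$. By Theorem \ref{rigid} they are congruent. This proves
Theorem \ref{main}. \qed

\subsection{A derivation of Proposition \ref{expansion} independent of
\cite{S}}\label{direct}
Lemma \ref{critical} depends on the exact form of $J_2$ and $J_3$, so we add a proof
of \eqref{Tq} that can be checked by hand. As in \cite{A,S}, it amounts to
constructing approximate caustics. We do this with the generating function of Bialy
and Mironov \cite{BM}. Constants may now depend on $\Omega$.

Let $h$ be the support function. Then $R:=h+h''=u^{-3/2}$ and $\ell=\int h$. Divide
$\R/2\pi\Z$ into $q$ consecutive arcs $[\psi_j-\delta_j,\psi_j+\delta_j]$ and put
$e_j=\nu'(\psi_j+\delta_j)$. For boundary points $x_j$ in cyclic order we have, as in
\eqref{abel},
\[
\sum e_j\cdot(x_{j+1}-x_j)=2\sum\big(x_j\cdot\nu(\psi_j)\big)\sin\delta_j .
\]
The maximum of the left side over the divisions is the perimeter of the polygon.
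The maximum of the right side over the points is $2\sum h(\psi_j)\sin\delta_j$. So
$T_q$ is the maximum of the last sum over all divisions. Hence, for any smooth
periodic function $f$,
\begin{equation}\label{max}
T_q=\ell-\int f+\max\sum_jG(\psi_j,\delta_j),\qquad
G(\psi,\delta)=\int_{\psi-\delta}^{\psi+\delta}f-D(\psi,\delta),
\end{equation}
where
\begin{align*}
D(\psi,\delta)&=\int_{\psi-\delta}^{\psi+\delta}h-2h(\psi)\sin\delta
=\int_{-\delta}^{\delta}R(\psi+t)\big(1-\cos(\delta-|t|)\big)\,dt\\
&=\frac{R}{3}\delta^3+\frac{R''-R}{60}\delta^5
+\frac{R^{(4)}-R''+R}{2520}\delta^7+O(\delta^9).
\end{align*}
In particular $D\ge c\delta^3$ for $0\le\delta\le\pi$, with $c>0$.

We choose $f$ so that $\max_\delta G$ is almost independent of $\psi$. Take
$f=\sigma^2f_1+\sigma^4f_2+\sigma^6f_3$ with $\sigma>0$ small, and put
$\delta=\sigma z$. Since $G\le C\sigma^2\delta-c\delta^3$, only bounded $z$ matter.
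For such $z$, $\sigma^{-3}G$ is smooth in $(\psi,z,\sigma)$ and equals
$P_0+\sigma^2P_1+\sigma^4P_2+O(\sigma^6)$, where
\begin{gather*}
P_0=2f_1z-\frac R3z^3,\qquad
P_1=2f_2z+\frac{f_1''}3z^3+\frac{R-R''}{60}z^5,\\
P_2=2f_3z+\frac{f_2''}3z^3+\frac{f_1^{(4)}}{60}z^5-\frac{R^{(4)}-R''+R}{2520}z^7 .
\end{gather*}
Let $f_1=\frac12u^{-1/2}$. On $z\ge0$, the function $P_0$ then has the unique maximum
$\frac23$ at $z=u^{1/2}$, where $\partial_z^2P_0=-2/u$. So $G(\psi,\cdot)$ has a unique
maximum point $\delta_\sigma(\psi)$. It depends smoothly on $(\psi,\sigma)$, equals
$\sigma u^{1/2}+O(\sigma^3)$ in $C^1$, and
\[
\max_\delta G=\Big[\tfrac23\sigma^3+\sigma^5P_1
+\sigma^7\big(P_2+\tfrac u4(\partial_zP_1)^2\big)\Big]_{z=u^{1/2}}+O(\sigma^9).
\]
The $\sigma^5$ term vanishes if
\[
120f_2=\tfrac72u^{-1/2}u''-\tfrac{15}4u^{-3/2}u'^2-u^{1/2}.
\]
Then $\partial_zP_1=\frac1{15}u^{-1/2}(u-u'')$ at $z=u^{1/2}$, and the $\sigma^7$ term
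vanishes if
\begin{equation}\label{f3}
-2f_3=\frac{uf_2''}3+\frac{u^2f_1^{(4)}}{60}-\frac{u^3(R^{(4)}-R''+R)}{2520}
+\frac{u^{-1/2}(u-u'')^2}{900}.
\end{equation}
We have $\int f_1=J_1/2$ and, integrating by parts, $\int f_2=-J_2/120$. To integrate
\eqref{f3}, put $X=\int u^{-1/2}u''^2$, $Y=\int u^{-1/2}u'^2$ and
$Z=\int u^{-5/2}u'^4$. Note that $\int u^{-3/2}u'^2u''=Z/2$ and
$\int u^{1/2}u''=-Y/2$. Integrating by parts term by term, we find
\begin{align*}
-2\int f_3&=\frac{\frac72X+\frac12Y-\frac{15}8Z}{360}+\frac{-X+\frac74Z}{120}
+\frac{\frac92X+\frac92Y-\frac{189}8Z-K}{2520}+\frac{X+Y+K}{900}\\
&=\frac{K+6X+6Y}{1400}=\frac{J_3}{1400}.
\end{align*}

With these choices $\max_\delta G=\frac23\sigma^3+O(\sigma^9)$. So \eqref{max} gives
\begin{equation}\label{upper}
T_q\le\ell+\tfrac23q\sigma^3-\frac{J_1}2\sigma^2+\frac{J_2}{120}\sigma^4
+\frac{J_3}{2800}\sigma^6+O(q\sigma^9)
\end{equation}
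for all small $\sigma$. Equality holds, up to the error term, if the circle can be
divided into $q$ arcs with $\delta_j=\delta_\sigma(\psi_j)$. The maps
$\psi\mapsto\psi\pm\delta_\sigma(\psi)$ are diffeomorphisms, so we can lay $q$ such
arcs end to end, starting from $0$. Their total length is continuous in $\sigma$ and
comparable to $q\sigma$. For large $q$ it therefore equals $2\pi$ for some
$\sigma\le C/q$.

It follows that, up to $O(q^{-8})$, $T_q$ is the minimum of the polynomial in
\eqref{upper} over $0\le\sigma\le C/q$, where we take $C\ge J_1$. The minimum is
attained at $\sigma_0+O(q^{-3})$, with $\sigma_0=J_1/(2q)$, and its value is
\[
\ell-\frac{J_1}{6}\sigma_0^2+\frac{J_2}{120}\sigma_0^4+\frac{J_3}{2800}\sigma_0^6
-\frac1{2J_1}\Big(\frac{J_2\sigma_0^3}{30}\Big)^2+O(q^{-8}).
\]
This is \eqref{Tq}. \qed

\end{document}
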